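\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=28mm,right=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A general bound towards the subdivision conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a bipartite graph with $\ex(n,F)=O(n^{1+\alpha})$. Kang, Kim and Liu conjectured that the subdivision of $F$ has extremal number $O(n^{1+\alpha/2})$. We prove the bound $O(n^{1+\alpha/(1+\alpha)})$ for every such $F$, improving on the general bound $O(n^{1+1/(3-\alpha)})$, and obtain a similar improvement for longer subdivisions. The conjecture itself remains open. However, we show that our exponent is best possible in the version of the problem where only a prescribed positive proportion of the paths may be used.
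\end{abstract}

\section{Introduction}

The extremal number $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. Its order of magnitude is unknown for most bipartite graphs, and this makes it useful to understand how it responds to simple operations on $F$. For an integer $k\geq 2$, let $F^k$ be obtained by replacing the edges of $F$ with internally disjoint paths of length $k$. Thus $F^2$ is the usual subdivision of $F$. Throughout, forbidden graphs are fixed and have at least one edge.

In their work on rational Tur\'an exponents, Kang, Kim and Liu proposed the following.

\begin{conjecture}[Kang, Kim and Liu {\cite[Conjecture 1.6]{kkl}}]\label{conj}
If $F$ is a bipartite graph with $\ex(n,F)=O(n^{1+\alpha})$ for some $\alpha>0$, then $\ex(n,F^2)=O(n^{1+\alpha/2})$.
\end{conjecture}

The predicted bound has been established for some particular families. For complete bipartite graphs, a first estimate of Conlon and Lee \cite{cl} was improved to $\ex(n,K_{s,t}^2)=O(n^{3/2-1/(4s-2)})$ by Janzer \cite{janzer} and, independently, by Kang, Kim and Liu \cite{kkl}. Conlon, Janzer and Lee \cite{cjl} then reached the predicted exponent $3/2-1/(2s)$, and Janzer \cite{janzerbip} proved the corresponding bound for every $K_{s,t}^k$.

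The rational exponents conjecture has recently been proved by a different route, but Conjecture \ref{conj} is still open; see the account by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{rational}. The main technical theorem there concerns $F^k$ with two additional vertices. Discarding these vertices gives the best bound that we know of in the literature for an arbitrary $F$.

\begin{theorem}[see \cite{rational}]\label{old}
Let $F$ be a connected bipartite graph with $\ex(n,F)=O(n^{1+\alpha})$, where $0\leq\alpha\leq 1$. Then $\ex(n,F^k)=O(n^{1+\frac{1}{k+1-\alpha}})$ for every $k\geq 2$.
\end{theorem}

For $k=2$ this exponent is at least $4/3$, however small $\alpha$ is. So Theorem \ref{old} does not even rule out that subdividing a graph increases its exponent. Our main result is the following improvement.

\begin{theorem}\label{main}
Let $F$ be a bipartite graph with $\ex(n,F)=O(n^{1+\alpha})$, where $0<\alpha\leq 1$. Let $k\geq 2$ and put
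\begin{equation}\label{beta}
\beta=\frac{\alpha}{1+(k-1)\alpha}.
\end{equation}
Then $\ex(n,F^k)=O(n^{1+\beta})$. In particular, $\ex(n,F^2)=O(n^{1+\frac{\alpha}{1+\alpha}})$.
\end{theorem}

Since $1/\beta-(k+1-\alpha)=(1-\alpha)^2/\alpha$, this beats Theorem \ref{old} by a power of $n$ whenever $\alpha<1$. It falls short of Conjecture \ref{conj}, as $\alpha/(1+\alpha)$ exceeds $\alpha/2$ by the factor $2/(1+\alpha)<2$. It does confirm the qualitative content of the conjecture. Write $\tau(F)$ for the infimum of all $\alpha>0$ such that $\ex(n,F)=O(n^{1+\alpha})$. If $F$ contains a cycle, then $\tau(F)>0$ by the deletion method, and Theorem \ref{main} gives the following.

\begin{corollary}
Every bipartite graph $F$ containing a cycle satisfies
\[
\tau(F^2)\leq\frac{\tau(F)}{1+\tau(F)}<\tau(F).
\]
\end{corollary}

Theorem \ref{main} comes from a statement in which the available paths are prescribed. Call a set $\cP$ of paths \emph{simple} if no two of its members have the same pair of endpoints. A \emph{$\cP$-copy} of $F^k$ is a copy in which every path replacing an edge of $F$ belongs to $\cP$.

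\begin{theorem}\label{paths}
Let $F,\alpha,k$ and $\beta$ be as in Theorem \ref{main}. For every $c>0$ there is a constant $C$ for which the following holds. Let $G$ be an $n$-vertex graph with maximum degree at most $d$, where $d\geq Cn^\beta$, and let $\cP$ be a simple set of at least $cnd^k$ paths of length $k$ in $G$. Then $G$ contains a $\cP$-copy of $F^k$.
\end{theorem}

One might hope to prove Conjecture \ref{conj} by showing that $d\geq Cn^{\alpha/k}$ is enough here, since the pairs of endpoints then already form a graph containing $F$. Our last result shows that this is false, and that the exponent in Theorem \ref{paths} cannot be lowered at all.

\begin{theorem}\label{sharp}
Let $F$ be a connected bipartite graph in which any two vertices in the same part have a common neighbour, and suppose that $\ex(n,F)=\Theta(n^{1+\alpha})$ with $0<\alpha<1$. Let $k\geq 2$ and define $\beta$ by \eqref{beta}. Then there is some $c>0$ such that, for infinitely many $n$, there exist $d\geq cn^\beta$, an $n$-vertex graph $G$ with maximum degree at most $d$, and a simple set $\cP$ of at least $cnd^k$ paths of length $k$ in $G$ with no $\cP$-copy of $F^k$.
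\end{theorem}

The hypotheses hold for $C_4$, for $C_6$, and for $K_{s,t}$ with $s\geq2$ and $t>(s-1)!$ (see \cite{ars}). Moreover, each rational $\alpha\in[1/2,1)$ is realised in \cite{rational} by a graph obtained from a connected bipartite graph by adding two vertices, one joined to all of each part, and these graphs satisfy the hypotheses as well. Theorem \ref{sharp} does not contradict Conjecture \ref{conj}, because $G$ may contain copies of $F^k$ that use paths outside $\cP$.

\section{Proof of Theorems \ref{main} and \ref{paths}}

The following result of Chakraborti, Janzer, Methuku and Montgomery \cite{cjmm}, stated here in the form given in \cite{rational}, lets us work with regular graphs.

\begin{lemma}\label{regular}
For every $0<\theta<1$ there is some $\gamma>0$ with the following property. If $a>0$ and $n$ is sufficiently large in terms of $\theta$ and $a$, then every $n$-vertex graph with at least $an^{1+\theta}$ edges has a regular subgraph with $m\geq n^\gamma$ vertices and at least $\gamma am^{1+\theta}$ edges.
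\end{lemma}

Our first task is to find a large simple set of paths in a regular $F^k$-free graph. For $k=2$ we use Janzer's argument \cite{janzer}, which applies Tur\'an's theorem to the pairs of large codegree in each neighbourhood.

\begin{lemma}\label{light}
Let $F$ have $v$ vertices, and let $h=v+e(F)$. If $G$ is an $F^2$-free $d$-regular graph on $n$ vertices and $d\geq 2v$, then $G$ contains a simple set of at least $\frac{nd^2}{4vh}$ paths of length two.
\end{lemma}

\begin{proof}
Call a pair of vertices \emph{heavy} if it has at least $h$ common neighbours, and \emph{light} if it has between $1$ and $h-1$. There are no $v$ vertices that are pairwise heavy. Otherwise we could map $V(F)$ onto them and greedily choose an unused common neighbour for each edge of $F$, obtaining $F^2$. By Tur\'an's theorem, every neighbourhood therefore contains at least
\[
\frac{d^2}{2(v-1)}-\frac d2\geq\frac{d^2}{4v}
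\]
light pairs. A light pair lies in fewer than $h$ neighbourhoods, so there are at least $\frac{nd^2}{4vh}$ light pairs. Choose one path of length two for each of them.
\end{proof}

For longer paths we rely on the work of Conlon, Janzer and Lee \cite{cjl}.

\begin{definition}
For a positive integer $L$, set $f(1,L)=L$ and, for $\ell\geq 2$,
\[
f(\ell,L)=1+f(\ell-1,L)^{16}(\ell-1)^2\max_{1\leq i<\ell}f(i,L)f(\ell-i,L).
\]
All paths of length one are \emph{$L$-good}. A path of length $\ell\geq 2$ is \emph{$L$-admissible} if all its proper subpaths of positive length are $L$-good. It is \emph{$L$-good} if, in addition, its endpoints are joined by at most $f(\ell,L)$ $L$-admissible paths of length $\ell$.
\end{definition}

The next lemma is due to them. It is the case of \cite[Lemma 2.5]{janzerbip} in which the host graph is regular.

\begin{lemma}\label{good}
Fix $k,t\geq 2$. There are constants $c_L$, tending to $0$ as $L\to\infty$, such that the following holds for each fixed $L$ and all sufficiently large $n$. If $G$ is a $K_{t,t}^k$-free $d$-regular graph on $n$ vertices with $d=\omega(1)$, then at most $c_Lnd^k$ paths of length $k$ in $G$ are not $L$-good.
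\end{lemma}

\begin{corollary}\label{many}
For every bipartite graph $F$ and every $k\geq 2$ there is some $c>0$ such that, for sufficiently large $n$, every $F^k$-free $d$-regular graph on $n$ vertices with $d\geq\log n$ contains a simple set of at least $cnd^k$ paths of length $k$.
\end{corollary}

\begin{proof}
For $k=2$, use Lemma \ref{light}. In general, choose $t\geq 2$ with $F\subset K_{t,t}$, so that the host graph is $K_{t,t}^k$-free, and fix $L$ with $c_L\leq 1/6$. There are at least $n(d-k)^k/2\geq nd^k/3$ paths of length $k$, and by Lemma \ref{good} at least $nd^k/6$ of them are $L$-good. At most $f(k,L)$ of these have any given pair of endpoints. Keeping one for each pair proves the claim with $c=1/(6f(k,L))$.
\end{proof}

It is not enough to look for $F$ in the graph of all pairs of endpoints, as the corresponding paths may overlap. We instead restrict to a random set of vertices which is so small that a typical surviving path meets the others only at its ends. Applying an extremal bound to a random sample is a familiar device. The closest use of it that we know is by Bodwin and Patel \cite{bp}, for fault-tolerant spanners.

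\begin{proof}[Proof of Theorem \ref{paths}]
We may assume that $c\leq 1$. Choose $C_0\geq 1$ such that every $F$-free graph on $m\geq 0$ vertices has at most $C_0m^{1+\alpha}$ edges, and set
\[
\eps=\frac{1}{8k^2},\qquad C=\frac{5C_0}{c\eps},\qquad
q=\frac{\eps}{d^{k-1}},\qquad \mu=qn.
\]
Note that $d\geq C\geq 1$, so $q\leq\eps$. Since $\cP$ is simple, we have $cnd^k\leq n^2/2$, and hence $\mu\geq 2c\eps d\geq 1$.

Let $U$ contain each vertex of $G$ independently with probability $q$. Call a path in $\cP$ \emph{active} if both its endpoints are in $U$. Call an active path \emph{clean} if none of its internal vertices lies in $U$ or is an internal vertex of another active path.

Fix $P\in\cP$ with endpoints $x$ and $y$, and condition on $x,y\in U$. We claim that $P$ is clean with probability at least $1/2$. As $\cP$ is simple, any other member of $\cP$ shares at most one endpoint with $P$. Thus $P$ can fail to be clean in only three ways.

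\begin{enumerate}
\item[(i)] An internal vertex of $P$ lies in $U$. This has probability at most $kq\leq k\eps$.

\item[(ii)] Some active path shares an internal vertex, but no endpoint, with $P$. There are at most $k^2$ choices for the shared vertex and its position on the other path, and then at most $d^k$ ways to complete that path. Each such member of $\cP$ is active with probability $q^2$. The total probability is at most
\[
k^2d^kq^2=k^2\eps^2d^{2-k}\leq k^2\eps.
\]

\item[(iii)] Some active path shares an internal vertex and exactly one endpoint with $P$. Write this path as $v_0v_1\dots v_k$ with $v_0\in\{x,y\}$. There are at most $2k^2$ choices for $v_0$, the shared internal vertex and its position. Choosing the remaining $k-1$ vertices in order, we have at most $d$ options for each. Each such member of $\cP$ is active with probability $q$. The total probability is at most
\[
2k^2d^{k-1}q=2k^2\eps.
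\]
\end{enumerate}

These bounds add up to at most $4k^2\eps=1/2$, proving the claim. The number $X$ of clean paths therefore satisfies
\begin{equation}\label{lower}
\E X\geq\frac12q^2|\cP|\geq\frac{c\eps}{2}\,d\mu.
\end{equation}

Form a graph on $U$ by joining the two endpoints of every clean path. It has exactly $X$ edges because $\cP$ is simple. The interiors of the clean paths are disjoint from each other and from $U$, so any copy of $F$ in this graph gives a $\cP$-copy of $F^k$ in $G$.

Suppose that there is no such $\cP$-copy. Then $X\leq C_0|U|^{1+\alpha}$ for every outcome. Using $\alpha\leq 1$, Jensen's inequality and $\mu\geq 1$, we get
\begin{equation}\label{upper}
\E X\leq C_0\big(\E|U|^2\big)^{(1+\alpha)/2}
\leq C_0(\mu^2+\mu)^{(1+\alpha)/2}
\leq 2C_0\mu^{1+\alpha}.
\end{equation}
Since $\mu\leq n/d^{k-1}$, comparing \eqref{lower} with \eqref{upper} yields
\[
d^{1+(k-1)\alpha}\leq\frac{4C_0}{c\eps}\,n^\alpha<Cn^\alpha.
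\]
On the other hand, $d\geq Cn^\beta$ and \eqref{beta} give $d^{1+(k-1)\alpha}\geq Cn^\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ from Corollary \ref{many}, the corresponding $C$ from Theorem \ref{paths}, and $\gamma$ from Lemma \ref{regular} with $\theta=\beta$. Suppose that $n$ is sufficiently large and that some $F^k$-free graph on $n$ vertices has at least $(C/\gamma)n^{1+\beta}$ edges. By Lemma \ref{regular}, it has a $d$-regular subgraph $G$ on $m\geq n^\gamma$ vertices with $d\geq Cm^\beta\geq\log m$. Corollary \ref{many} provides a simple set of at least $cmd^k$ paths of length $k$ in $G$. Then $G$ contains $F^k$ by Theorem \ref{paths}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We start with a dense $F$-free graph, blow up its vertices, and replace each edge by a butterfly network.

Since $\ex(n,F)=\Omega(n^{1+\alpha})$ and every graph has a bipartite subgraph with at least half its edges, Lemma \ref{regular} gives a constant $c_1>0$ and arbitrarily large $F$-free bipartite $r$-regular graphs $\Gamma$ with $N$ vertices and $r\geq c_1N^\alpha$. Fix such a graph, with parts $A$ and $B$. Write $[r]=\{1,\dots,r\}$.

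The graph $G$ has two kinds of vertices:
\begin{enumerate}
\item[(i)] a vertex $(w,a)$ for each $w\in V(\Gamma)$ and $a\in[r]^{k-1}$;
\item[(ii)] a vertex $(e,i,s)$ for each $e\in E(\Gamma)$, $1\leq i\leq k-1$ and $s\in[r]^{k-2}$.
\end{enumerate}
When $k=2$, the only choice for $s$ is the empty sequence. Given an edge $e=xy$ of $\Gamma$ with $x\in A$ and $y\in B$, and given $a,b\in[r]^{k-1}$, let $P(e,a,b)$ be the path
\[
(x,a),\ z_1,\ \dots,\ z_{k-1},\ (y,b),
\qquad\text{where}\quad
z_i=\big(e,i,(b_1,\dots,b_{i-1},a_{i+1},\dots,a_{k-1})\big).
\]
Let $\cP$ be the set of all these paths, and let $G$ be their union. The endpoints of $P(e,a,b)$ determine $e$, $a$ and $b$, so $\cP$ is simple.

\begin{lemma}\label{nocopy}
There is no $\cP$-copy of $F^k$ in $G$.
\end{lemma}

\begin{proof}
Suppose that there is one. Every $v\in V(F)$ is mapped to an endpoint of a member of $\cP$, say to $(\varphi(v),a(v))$. The map $\varphi$ is a homomorphism from $F$ to $\Gamma$. As $\Gamma$ is $F$-free, it suffices to show that $\varphi$ is injective.

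Since $F$ is connected and $\Gamma$ is bipartite, vertices in different parts of $F$ have different images. Suppose that $u\neq u'$ lie in the same part and $\varphi(u)=\varphi(u')$. Let $v$ be a common neighbour of $u$ and $u'$. The paths replacing $vu$ and $vu'$ come from the same edge $e=\varphi(v)\varphi(u)$ of $\Gamma$, and both have $(\varphi(v),a(v))$ as an endpoint. Now in $P(e,a,b)$ the vertex $z_1$ depends only on $e$ and $a$, while $z_{k-1}$ depends only on $e$ and $b$. Hence the two paths also share the vertex next to their common endpoint. This is an internal vertex because $k\geq 2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{nocopy}, it remains to check the parameters. A vertex $(w,a)$ has one neighbour for each edge of $\Gamma$ at $w$, so it has degree $r$. If $z_i$ is given, then its predecessor on $P(e,a,b)$ is determined by $a_i$, and its successor by $b_i$. Thus $G$ has maximum degree at most $d=2r$. Its number of vertices is
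\[
n=Nr^{k-1}+\frac{Nr}{2}(k-1)r^{k-2}=\frac{k+1}{2}\,Nr^{k-1},
\]
and
\[
|\cP|=\frac{Nr}{2}\,r^{2k-2}=\frac{nd^k}{(k+1)2^k}.
\]
Finally, $N\leq(r/c_1)^{1/\alpha}$, so $n=O(r^{k-1+1/\alpha})=O(d^{1/\beta})$. Hence both $d\geq cn^\beta$ and $|\cP|\geq cnd^k$ hold for some $c>0$ depending only on $F$ and $k$. As $N$ can be arbitrarily large, we obtain infinitely many values of $n$.
\end{proof}

\end{document}
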